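\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\osc}{osc}

\title[Optimal regularity for time-fractional equations]{Optimal regularity for
time-fractional doubly nonlinear equations with arbitrary monotone graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a time derivative of order $\theta\in(0,1)$ regularizes doubly
nonlinear diffusion equations at a rate which does not depend on the
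nonlinearities. For any two maximal monotone graphs, bounded initial data, and a
source which is regular in time, the Dirichlet problem has a strong solution. At
positive times, this solution has H\"older--Zygmund regularity $1-\theta$ in time
and $2-2\theta$ in space, and its Laplacian is in weak $L^{1/\theta}$. The
constants are independent of the graphs, and the exponents are optimal in every
dimension $n\ge2$. The proof rests on a smoothing theorem valid for every
$m$-accretive operator in every Banach space. We also prove that all bounded local
solutions with bounded source are continuous if and only if the graph under the
time derivative is strictly monotone.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the regularity of solutions to
\begin{equation}\label{eq:0}
\partial_t^\theta(v-v_0)-\Delta u+w=f,\qquad v\in\alpha(u),\qquad w\in\beta(u)
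\end{equation}
in a cylinder $Q:=\Omega\times(0,T)$ with $\Omega\subset\R^n$. The operator
$\partial_t^\theta$ is the Riemann--Liouville derivative of order
$\theta\in(0,1)$, and $\alpha,\beta$ are maximal monotone graphs in $\R$. If
$\mathcal H$ denotes the Heaviside graph, the choices $\alpha={\rm id}+\mathcal H$
and $\alpha=\mathcal H$ give the two-phase Stefan and Hele--Shaw problems with
memory. Powers give the porous-medium and fast-diffusion equations, and $\beta$
may describe absorption or an obstacle.

Akagi, Sodini, and Stefanelli~\cite{ASS} constructed weak solutions to the
Dirichlet problem for \eqref{eq:0} when the potential of $\alpha$ is strictly
convex. They allow more general kernels and a source $f=g(x,t,u)$. Their solutions
satisfy the equation in $H^{-1}(\Omega)$, with $u\in L^2(0,T;H^1_0(\Omega))$. One
would like to know whether $u$ is continuous, what its exact regularity is, and
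whether the equation holds almost everywhere. For $\theta=1$ the answers depend on
$\alpha$. Continuity of the temperature in the two-phase Stefan problem is a
theorem of Caffarelli--Evans~\cite{CE}, more general graphs are much
harder~\cite{DV}, and the Hele--Shaw pressure can be discontinuous.

For $\theta<1$, H\"older estimates in the nondegenerate case are due to
Zacher~\cite{Zacher} and, for nonlocal diffusion, to
Allen--Caffarelli--Vasseur~\cite{ACV}. Djida--Nieto--Area~\cite{DNA} treat a
porous-medium equation with fractional diffusion by De Giorgi's method, which
gives no explicit exponent. Bonforte--Gualdani--Ibarrondo~\cite{BGI} prove
$L^p$--$L^\infty$ smoothing for powers and leave higher regularity as an open
question. Wittbold--Wolejko--Zacher~\cite{WWZ} construct bounded weak solutions
for measurable coefficients. Their uniqueness theorem requires
$\partial_t^\theta(v-v_0)\in L^1(Q)$, a property which they describe as difficult
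to obtain; see also the recent $L^1$ theory of Kametaka--Kawakami~\cite{KK}. We
are not aware of an earlier continuity theorem for multivalued $\alpha$ in several
space dimensions.

We answer the three questions for all graphs at once. If $f=0$, our main result,
Theorem~\ref{thm:main}, provides for every $v_0\in L^1(\Omega)$ a strong solution
of the Dirichlet problem such that
\begin{equation}\label{eq:intro}
|u(x,t)-u(x,s)|\le C_\theta\,\frac{(t-s)^{1-\theta}}{s}\,
\big((-\Delta)^{-1}|v_0|\big)(x),\qquad 0<s<t.
\end{equation}
The constant depends on $\theta$ alone. For bounded data we also obtain spatial
regularity of order $2-2\theta$ and $\Delta u(t)\in L^{1/\theta,\infty}(\Omega)$.
An explicit Hele--Shaw flow shows that these exponents are optimal, except that
for $n=1$ the optimal spatial exponent is $2-\theta$.

Behind \eqref{eq:intro} is an abstract fact, Theorem~\ref{thm:abs}: the
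time-fractional flow of \emph{any} $m$-accretive operator enters the domain of the
operator instantly and is locally Lipschitz continuous for $t>0$. This is false
for $\theta=1$, as the translation semigroup shows. For linear operators it
follows from subordination~\cite{Baj}. In the nonlinear case, generalized
solutions go back to Crandall--Nohel~\cite{CN} and Gripenberg~\cite{Grip}, and
their regularity is studied in~\cite{Grip,GCL,JW}; see~\cite{Akagi} for gradient
flows. To our knowledge, the earlier results on strong solutions need either
regular initial data or additional structure of the operator.

Our third result, Theorem~\ref{thm:loc}, is local and allows any bounded
measurable source. It says that the strict convexity assumed in~\cite{ASS} is
exactly the condition under which all bounded distributional solutions are
continuous. For the two-phase Stefan problem, they are all H\"older continuous.

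The proof of the first two theorems compares $v(t)$ with $v(\lambda t)$. This is
the device of B\'enilan--Crandall~\cite{BC} for homogeneous operators, which was
adapted to fractional derivatives in~\cite{BGI}. We have no homogeneity, and the
comparison leaves an error of size $(1-\lambda)\partial_t^\theta v$. As
$\theta<1$, this error is of lower order than the first derivative being
estimated, and it can be absorbed. Doing so in $L^1$ spaces weighted by Green
potentials gives pointwise bounds. Related uses of Green functions and weights are
found in~\cite{BGI,KK}. We use the scaling of the Riemann--Liouville kernel
throughout, and do not treat the other kernels admitted in~\cite{ASS}.

Section~\ref{sec:main} contains the statements. The abstract theorem is proved in
Section~\ref{sec:abs}. The estimates of Theorem~\ref{thm:main} are derived in
Section~\ref{sec:reg}, while Section~\ref{sec:uni} deals with uniqueness and
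optimality. Section~\ref{sec:loc} treats local solutions.

\section{Main results}\label{sec:main}

\subsection{Functional analytic framework}

We assume throughout that
\begin{description}
\item[{\rm(A0)}] $\Omega\subset\R^n$ is a bounded Lipschitz domain,
$0<T<\infty$, and $0<\theta<1$.
\end{description}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and set
$\|y\|_{p,\infty}:=\sup_{k>0}k\,|\{|y|>k\}|^{1/p}$, $V:=H^1_0(\Omega)$, and
$V^*:=H^{-1}(\Omega)$. The operator $A$ is $-\Delta$ with homogeneous Dirichlet
conditions, realized in $L^1(\Omega)$ or as a map $V\to V^*$. Its inverse is
symmetric, order preserving, and bounded on $L^1(\Omega)$ and $L^\infty(\Omega)$.

For a closed ball $K$ and $0<s<2$, the H\"older--Zygmund space $\cC^s(K)$ consists
of the continuous functions with finite norm
\[
\sup_K|y|+\sup_{x\pm h\in K,\ h\ne0}|h|^{-s}\,|y(x+h)-2y(x)+y(x-h)|.
\]
It equals $C^{0,s}(K)$ for $s<1$ and $C^{1,s-1}(K)$ for $s>1$.

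\subsection{Fractional derivative and accretive operators}\label{sec:D}

For $t>0$ let
\[
\kappa(t):=\frac{t^{-\theta}}{\Gamma(1-\theta)},\qquad
\ell(t):=\frac{t^{\theta-1}}{\Gamma(\theta)},\qquad \nu(t):=-\kappa'(t).
\]
With $*$ denoting convolution in time, we have $\ell*\kappa=1$ and
$\partial_t^\theta y=\partial_t(\kappa*y)$. Given a real Banach space $X$, let
$\cL(X)$ be the space of all $y:(0,T]\to X$ such that
\[
|y|_\infty:=\sup_t\|y(t)\|<\infty,\qquad
[y]:=\sup_{0<s<t\le T}\frac{t\,\|y(t)-y(s)\|}{t-s}<\infty .
\]
It contains every bounded, locally absolutely continuous function for which $ty'$
is bounded. Extending $y\in\cL(X)$ by zero to $t\le0$, we define its Marchaud
derivative
\begin{equation}\label{eq:D}
Dy(t):=\int_0^\infty\big(y(t)-y(t-\sigma)\big)\,\nu(\sigma)\de\sigma .
\end{equation}
For $0<\eps\le1$, let $D_\eps y(t)$ and $D^\eps y(t)$ be the contributions of
$\sigma<\eps t$ and $\sigma>\eps t$, respectively. Then
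\begin{equation}\label{eq:split}
\|D_\eps y(t)\|\le\frac{\theta}{1-\theta}\,\eps^{1-\theta}\,[y]\,\kappa(t),\qquad
\|D^\eps y(t)\|\le2\eps^{-\theta}\,|y|_\infty\,\kappa(t),
\end{equation}
and the same holds for any continuous seminorm in place of the norm. By dominated
convergence, $Dy$ is continuous on $(0,T]$. For the same reason, if a bounded
sequence in $\cL(X)$ converges pointwise, so do its Marchaud derivatives, to the
derivative of the limit.

The part of \eqref{eq:D} where $\sigma>\delta$ equals
$\partial_t(\min\{\kappa,\kappa(\delta)\}*y)$. Letting $\delta\to0$ gives
\begin{equation}\label{eq:inv}
\int_0^tDy\de s=(\kappa*y)(t),\qquad Dy=\partial_t^\theta y,\qquad \ell*Dy=y .
\end{equation}
Note that $Dy_0=\kappa y_0$ for a constant $y_0\in X$. If $N:X\to\R$ is convex and
Lipschitz continuous on bounded sets, applying the subgradient inequality inside
\eqref{eq:D} yields the chain-rule inequality
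\begin{equation}\label{eq:chain}
\langle j,D(y-y_0)(t)\rangle\ge D\big(N(y)-N(y_0)\big)(t)
\qquad\forall j\in\partial N(y(t)).
\end{equation}

An operator $\cA\subset X\times X$ is \emph{accretive} if for all
$(v,a),(\tilde v,\tilde a)\in\cA$ there is a subgradient $j$ of the norm at
$v-\tilde v$ with $\langle j,a-\tilde a\rangle\ge0$. It is \emph{$m$-accretive} if
in addition $I+\cA$ is onto. In this case $\cA$ is closed,
$J_\delta:=(I+\delta\cA)^{-1}$ is nonexpansive on $X$, and
$\cA_\delta:=(I-J_\delta)/\delta$ is accretive and satisfies
$\cA_\delta y\in\cA J_\delta y$; see~\cite[Chapter~3]{Barbu}.

\subsection{Setting of the problem and statements}

The assumptions on the graphs and on the data are the following.
\begin{description}
\item[{\rm(A1)}] $\alpha,\beta:\R\to2^\R$ are maximal monotone and
$0\in\alpha(0)\cap\beta(0)$. We write $\alpha=\partial\widehat\alpha$ with
$\widehat\alpha(0)=0$.
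\item[{\rm(A2)}] $v_0$ and $f$ are measurable, $f(x,\cdot)$ is locally absolutely
continuous on $(0,T]$, and there is $E\in L^1(\Omega)$ such that
\[
|v_0(x)|+t^\theta|f(x,t)|+t^{1+\theta}|\partial_tf(x,t)|\le E(x)
\quad\text{a.e.~in }Q.
\]
\end{description}
A \emph{strong solution} of the Dirichlet problem is a triplet $(u,v,w)$ with
$v\in\cL(L^1(\Omega))$, $u(t)\in\dom A$, and $u,Au,w\in C((0,T];L^1(\Omega))$,
which satisfies \eqref{eq:0} a.e.~in $\Omega$ for every $t\in(0,T]$. As
in~\cite{ASS}, a \emph{weak solution} is a triplet with $u\in L^2(0,T;V)$ and
$v,w\in L^2(Q)$ such that $\kappa*(v-v_0)\in W^{1,2}(0,T;V^*)$ vanishes at $t=0$,
the equation holds in $V^*$ for a.e.~$t$, and the inclusions hold a.e.~in $Q$.

Set $s_1:=2-\theta$, and $s_n:=2-2\theta$ for $n\ge2$.

\begin{theorem}[Optimal regularity]\label{thm:main}
Under {\rm(A0)--(A2)} there is a strong solution $(u,v,w)$ with the following
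properties. Here $0<s<t\le T$, and $C$ depends only on~$\theta$.
\begin{enumerate}
\item[\rm(i)] One has $\|v(t)-v(s)\|_1\le Ct^{-1}(t-s)\|E\|_1$ and
\[
\|\partial_t^\theta(v-v_0)(t)\|_1+\|\Delta u(t)\|_1+\|w(t)\|_1
\le Ct^{-\theta}\|E\|_1 .
\]
\item[\rm(ii)] Almost everywhere in $\Omega$,
\[
|u(t)|\le Ct^{-\theta}A^{-1}E,\qquad
|u(t)-u(s)|\le Cs^{-1}(t-s)^{1-\theta}A^{-1}E .
\]
\item[\rm(iii)] If $E\in L^\infty(\Omega)$, then $|v|\le C\|E\|_\infty$,
$u\in C(\overline\Omega\times(0,T])$, and
\begin{gather*}
\|\Delta u(t)\|_{1/\theta,\infty}+\|w(t)\|_{1/\theta,\infty}
\le Ct^{-\theta}\|E\|_1^\theta\,\|E\|_\infty^{1-\theta},\\
\|u(t)\|_{\cC^{s_n}(K)}\le C_K\,t^{-\theta}\|E\|_\infty
\end{gather*}
for every closed ball $K\subset\Omega$, where $C_K$ depends only on $\theta$,
$\Omega$, and $K$.
\item[\rm(iv)] If $\beta$ is single-valued, there is no other strong solution. If
moreover $f\in L^2(Q)$ and $v_0\in\alpha(u_0)$ a.e.~with
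$u_0,v_0\in L^2(\Omega)$, then every weak solution coincides with $(u,v,w)$.
\end{enumerate}
The exponents are optimal. More precisely, let $\Omega$ be the unit ball,
$\alpha=\mathcal H$, and $\beta=0$. For all $n$ and $\theta$ there are
$0<t_*<T$ and data with bounded $E$ such that
\[
u(0,t)=\frac{(t-t_*)_+^{1-\theta}}{\Gamma(2-\theta)},\qquad
\Delta u(t)\notin L^{1/\theta}(\Omega)\quad\text{for }0<t<t_*,
\]
and $u(t_*)$ is not of class $\cC^s$ near the origin for any $s\in(s_n,2)$.
\end{theorem}

Part (iv) applies to the solutions of~\cite{ASS} when $\beta$ is single-valued and
the data satisfy (A2). If $E\in L^p(\Omega)$ with $p>n/2$, then $A^{-1}E$ is
bounded. Thus, for the Laplacian, the first bound in (ii) extends the smoothing
estimate of~\cite{BGI} from powers to all graphs. A nonincreasing reaction $g(u)$
can be moved into $\beta$. A general Lipschitz reaction cannot be allowed: if
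$\alpha=\beta=0$, $v_0=0$, and $g(u)=\lambda u$ with $\lambda$ a Dirichlet
eigenvalue, any time-dependent multiple of an eigenfunction is a solution.

\begin{theorem}[Smoothing for accretive operators]\label{thm:abs}
Let $\cA$ be $m$-accretive in a real Banach space $X$, with $0\in\cA0$. Let
$v_0\in X$ and $f:(0,T]\to X$ be such that $b:=v_0+f/\kappa\in\cL(X)$. Then there
is a unique $v\in\cL(X)$ with
\begin{equation}\label{eq:abs}
v(t)\in\dom\cA,\qquad\partial_t^\theta(v-v_0)(t)+\cA v(t)\ni f(t)
\qquad\text{for every }t\in(0,T].
\end{equation}
With $C$ depending only on $\theta$, it satisfies
\[
|v|_\infty+[v]+\sup_t\,t^\theta\|\partial_t^\theta v(t)\|
\le C\big(|b|_\infty+[b]\big).
\]
If $v_0\in\overline{\dom\cA}$ and $f$ is bounded, then $v(t)\to v_0$ as $t\to0$.
\end{theorem}

The condition $0\in\cA0$ can always be achieved by translating $\cA$, $v_0$, and
$f$.

To state the local result, we call $(u,v)$ a \emph{bounded local solution} if
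$u,v\in L^\infty(Q)$, $v\in\alpha(u)$ a.e., and
\begin{equation}\label{eq:dist}
v-v_0-\Delta(\ell*u)=\ell*f\quad\text{in }\mathcal D'(Q)
\end{equation}
for some $v_0\in L^\infty(\Omega)$ and $f\in L^\infty(Q)$. Neither boundary
conditions nor (A2) are imposed.

\begin{theorem}[Continuity of local solutions]\label{thm:loc}
Assume {\rm(A0)--(A1)}. The component $u$ of every bounded local solution has a
continuous representative in $Q$ if and only if $\widehat\alpha$ is strictly
convex. If $\alpha^{-1}$ is single-valued and H\"older continuous on bounded
subsets of its domain, then $u$ is locally H\"older continuous in $Q$.
\end{theorem}

Taking $g(\cdot,u)-w$ as the source, we conclude that the solutions to
\eqref{eq:0} obtained in~\cite{ASS} are continuous whenever $u,v,w$, and $v_0$ are
bounded, with no further condition on $\beta$ or $g$.

\section{Proof of Theorem \ref{thm:abs}: smoothing}\label{sec:abs}

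In Sections~\ref{sec:abs} and~\ref{sec:reg}, the letter $C$ denotes constants
depending only on $\theta$. The inclusion \eqref{eq:abs} can be written as
$Dv+\cA v\ni\kappa b$.

\subsection{A-priori estimates}

For later use, we keep track of the dissipation. Let $\cA\subset X\times X$
contain $0=(0,0)$, let $N$ be a continuous seminorm on $X$, and let
$d:\cA\times\cA\to[0,\infty)$ be continuous. We call $(N,d)$ \emph{admissible} if
for all $p=(v,a)$ and $\tilde p=(\tilde v,\tilde a)$ in $\cA$ there is
$j\in\partial N(v-\tilde v)$ with
$\langle j,a-\tilde a\rangle\ge d(p,\tilde p)$. Accretivity means that
$(\|\cdot\|,0)$ is admissible. We denote by $|\cdot|_{\infty,N}$ and $[\cdot]_N$
the quantities of Section~\ref{sec:D} computed with $N$.

\begin{lemma}[Comparison and dilation]\label{lem:key}
Let $(N,d)$ be admissible. Suppose that $v\in\cL(X)$, $p(t)=(v(t),a(t))\in\cA$,
and $Dv+a=e$ on $(0,T]$, where $e$ is continuous and $e/\kappa$ is bounded. If
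$\tilde p=(\tilde v,\tilde a)$ and $\tilde e$ have the same properties, then
\begin{equation}\label{eq:comp}
N(v-\tilde v)+\ell*d(p,\tilde p)\le\ell*N(e-\tilde e)\quad\text{on }(0,T].
\end{equation}
If $e=\kappa b$ with $b\in\cL(X)$ and $M:=|b|_{\infty,N}+[b]_N$, then
\begin{gather}
N(v)+\ell*d(p,0)\le M,\qquad[v]_N\le CM,\qquad N(Dv)\le CM\kappa,\label{eq:key1}\\
\ell*d\big(p,p(\lambda\,\cdot)\big)\le CM(1-\lambda)
\qquad\forall\lambda\in[1/2,1).\label{eq:key2}
\end{gather}
\end{lemma}

\begin{proof}
At each time, apply the functional $j$ to the difference of the two equations. As
$j\le N$, inequality \eqref{eq:chain} gives
$DN(v-\tilde v)+d(p,\tilde p)\le N(e-\tilde e)$. Convolution with $\ell$ proves
\eqref{eq:comp}. The choice $\tilde p=0$ gives the first bound in \eqref{eq:key1}.

Let $\Theta:=\sup_tN(Dv(t))/\kappa(t)$, which is finite by \eqref{eq:split}. For
$\tilde p(t):=p(\lambda t)$ we have
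$D\tilde v(t)=\lambda^\theta(Dv)(\lambda t)$, so that
\[
\tilde e(t)=\lambda^{-\theta}\kappa(t)\,b(\lambda t)
-(1-\lambda^\theta)(Dv)(\lambda t).
\]
If $1/2\le\lambda<1$, then $\lambda^{-\theta}-1\le2(1-\lambda)$, and hence
\[
N(e-\tilde e)\le\Big((1-\lambda)[b]_N
+(\lambda^{-\theta}-1)\big(|b|_{\infty,N}+\Theta\big)\Big)\kappa
\le2(1-\lambda)(M+\Theta)\kappa .
\]
Since $\ell*\kappa=1$, inequality \eqref{eq:comp} yields
\begin{equation}\label{eq:dil}
N\big(v(t)-v(\lambda t)\big)+\big(\ell*d(p,p(\lambda\,\cdot))\big)(t)
\le2(1-\lambda)(M+\Theta).
\end{equation}
For $\lambda<1/2$ we have $N(v(t)-v(\lambda t))\le2M\le4(1-\lambda)M$. Therefore
\[
[v]_N\le4M+2\Theta .
\]
Now fix $\eps=\eps(\theta)\le1$ with
$\frac\theta{1-\theta}\eps^{1-\theta}\le\frac14$, which is possible because
$\theta<1$. By \eqref{eq:split},
\[
\Theta\le\tfrac14[v]_N+2\eps^{-\theta}M .
\]
As $[v]_N$ is finite, the last two inequalities give $[v]_N+\Theta\le CM$.
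Inserting this in \eqref{eq:dil} proves \eqref{eq:key2}.
\end{proof}

\subsection{Regularization and passage to the limit}

Uniqueness and the estimate of Theorem~\ref{thm:abs} follow from
Lemma~\ref{lem:key}. We turn to existence, using the Yosida approximation as
in~\cite{CN,Grip}. Since $\cA_\delta$ is $2/\delta$-Lipschitz, Picard iteration
gives a bounded continuous solution of
$v_\delta=\ell*(\kappa b-\cA_\delta v_\delta)$ on $(0,T]$, that is,
\[
v_\delta(t)=\int_0^1\ell(1-\sigma)\big(\kappa(\sigma)\,b(\sigma t)
-t^\theta\cA_\delta v_\delta(\sigma t)\big)\de\sigma .
\]
For $0<\lambda<1$, the function $m(t):=\|v_\delta(t)-v_\delta(\lambda t)\|$ thus
satisfies
\[
m\le c_\delta(1-\lambda)+\frac2\delta\,\ell*m
\]
with $c_\delta$ independent of $\lambda$. Iterating this inequality shows that
$v_\delta\in\cL(X)$. We then have $Dv_\delta+\cA_\delta v_\delta=\kappa b$, and
Lemma~\ref{lem:key} applies to $\cA_\delta$. It shows that $v_\delta$ is bounded
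in $\cL(X)$ and that $\|\cA_\delta v_\delta\|\le CM\kappa$, where
$M=|b|_\infty+[b]$.

Set $y_\delta:=J_\delta v_\delta$ and
$r_\delta:=v_\delta-y_\delta=\delta\cA_\delta v_\delta$. Both families are bounded
in $\cL(X)$, and $r_\delta\to0$ pointwise. Hence $Dr_\delta\to0$ pointwise and
$\|Dr_\delta\|\le CM\kappa$. Since
\[
Dy_\delta+\cA y_\delta\ni\kappa b-Dr_\delta,
\]
inequality \eqref{eq:comp} and dominated convergence show that $y_\delta(t)$ is
Cauchy as $\delta\to0$, for every $t$. The limit $v$ belongs to $\cL(X)$, and
$Dy_\delta\to Dv$ pointwise. As $\cA$ is closed, \eqref{eq:abs} follows.

Finally, comparison with a constant $\tilde p=(y,a)\in\cA$ gives
\[
\|v-y\|\le\|v_0-y\|+\ell*\|f-a\|.
\]
This implies the last assertion of the theorem.\qed

\section{Proof of Theorem \ref{thm:main}: existence and regularity}\label{sec:reg}

We first write the problem in the form \eqref{eq:abs} with $X=L^1(\Omega)$. The
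estimates then follow from suitable choices of $(N,d)$ in Lemma~\ref{lem:key}.

\subsection{The accretive operator}\label{sec:op}

We use the following result of Brezis--Strauss \cite[Theorem~1 and
Proposition~4]{BS}. If $\gamma$ is a maximal monotone graph with $0\in\gamma(0)$
and $F\in L^1(\Omega)$, there is $u\in\dom A$ with $F-Au\in\gamma(u)$ a.e.
Moreover, $\|F-Au\|_\infty\le\|F\|_\infty$ if $F$ is bounded.

A \emph{weight pair} $(\varphi,\mu)$ is either $(1,0)$, or $(A^{-1}\mu,\mu)$ with
$0\le\mu\in L^\infty(\Omega)$. We set $N_\varphi(y):=\int_\Omega|y|\varphi\de x$.
The next lemma is a weighted form of \cite[Lemma~2]{BS}.

\begin{lemma}[Kato inequality]\label{lem:kato}
Let $\Phi\ge0$ be convex and Lipschitz continuous on $\R$, with $\Phi(0)=0$. Let
$y\in\dom A$, and let $\varsigma$ be measurable with
$\varsigma\in\partial\Phi(y)$ a.e. Then every weight pair satisfies
\[
\int_\Omega\varsigma\,(Ay)\,\varphi\de x\ge\int_\Omega\Phi(y)\,\mu\de x .
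\]
\end{lemma}

\begin{proof}
The operator $J:=(I+\delta A)^{-1}$ is symmetric and order preserving, and
$J1\le1$. By convexity and Jensen's inequality,
\[
\delta\,\varsigma\,JAy=\varsigma\,(y-Jy)\ge\Phi(y)-\Phi(Jy)\ge\Phi(y)-J\Phi(y).
\]
Multiply by $\varphi/\delta$, integrate, use $\varphi-J\varphi\ge\delta J\mu$, and
let $\delta\to0$.
\end{proof}

Let $a=Au+w$ and $\tilde a=A\tilde u+\tilde w$, where $u,\tilde u\in\dom A$, and
$w\in\beta(u)$, $\tilde w\in\beta(\tilde u)$ are integrable.
Lemma~\ref{lem:kato} with $\Phi=|\cdot|$ and
$\varsigma=\sign(u+w-\tilde u-\tilde w)$ gives
\begin{equation}\label{eq:ell}
\int_\Omega|u-\tilde u|\,\mu\de x+N_\varphi(w-\tilde w)\le N_\varphi(a-\tilde a).
\end{equation}
In particular, $u$, $Au$, and $w$ are determined by $a$ and depend continuously on
it in $L^1(\Omega)$. Also, $\|w\|_1\le\|a\|_1$ and $\|Au\|_1\le2\|a\|_1$.

A selection is needed at points where both graphs are multivalued. For
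$\xi\in\alpha(r)+\beta(r)$, let $z$ be the point of the closed interval
$\beta(r)\cap(\xi-\alpha(r))$ nearest to $0$. Let $\Sigma\subset\R^3$ be the set of
all resulting triplets $(r,\xi-z,z)$. For fixed $r$, each finite endpoint of this
interval is a nondecreasing $1$-Lipschitz function of $\xi$, so both $z$ and
$\xi-z$ are nondecreasing in $\xi$. Hence $\Sigma$ is totally ordered
componentwise, and it contains the origin. On $\Sigma$, each coordinate is
therefore a $1$-Lipschitz function of the sum of the three. Define
\[
\cA:=\big\{(v,Au+w):\ u\in\dom A,\ \ v,w\in L^1(\Omega),\ \
(u,v,w)\in\Sigma\ \text{a.e.}\big\}.
\]
For two triplets in $\Sigma$, the number
$\sign(u+v+w-\tilde u-\tilde v-\tilde w)$ is a subgradient of $|\cdot|$ at each of
$u-\tilde u$, $v-\tilde v$, and $w-\tilde w$. By Lemma~\ref{lem:kato}, the pair
\begin{equation}\label{eq:adm}
N=N_\varphi,\qquad d(p,\tilde p)=\int_\Omega|u-\tilde u|\,\mu\de x
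\end{equation}
is thus admissible for every weight pair. In particular, $\cA$ is accretive.

The sum of two maximal monotone graphs in $\R$ whose domains meet is maximal
monotone. Given $F\in L^1(\Omega)$, we can hence find $u\in\dom A$ with
$\xi:=F-Au\in(\alpha+\beta)(u)$. Splitting $\xi=v+w$ according to $\Sigma$ gives
integrable functions $v$ and $w$. Thus $\cA$ is $m$-accretive.

By (A2), the function $b=v_0+f/\kappa$ satisfies $|b|+t|\partial_tb|\le CE$.
Consequently $b\in\cL(L^1(\Omega))$, and
\begin{equation}\label{eq:M}
|b|_{\infty,N_\varphi}+[b]_{N_\varphi}\le C\int_\Omega E\varphi\de x .
\end{equation}
Theorem~\ref{thm:abs} and \eqref{eq:ell} now provide a strong solution which
satisfies (i).

\subsection{Regularity in time}

Fix $0\le\mu\in L^\infty(\Omega)$ and let $\varphi=A^{-1}\mu$. Put
$|y|_\mu:=\int_\Omega|y|\mu\de x$ and
$P:=\int_\Omega(A^{-1}E)\mu\de x=\int_\Omega E\varphi\de x$. Lemma~\ref{lem:key},
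with \eqref{eq:adm} and \eqref{eq:M}, gives
\begin{equation}\label{eq:morrey}
\ell*|u|_\mu\le CP,\qquad\ell*|u-u(\lambda\,\cdot)|_\mu\le CP(1-\lambda)
\quad\text{for }1/2\le\lambda<1 .
\end{equation}
Let $s<t$ and $\lambda:=(s/t)^{1/m}$, with $m$ a large integer. The intervals
$[\lambda^{i+1}t,\lambda^it]$, $0\le i<m$, tile $[s,t]$. The triangle inequality
and the monotonicity of $\ell$ yield
\[
\int_{\lambda t}^t\big|u(\tau)-u(s\tau/t)\big|_\mu\frac{\de\tau}\tau
\le\int_s^t|u(\tau)-u(\lambda\tau)|_\mu\frac{\de\tau}\tau
\le\frac{CP(1-\lambda)}{s\,\ell(t-s)} .
\]
Divide by $|\log\lambda|\ge1-\lambda$ and let $m\to\infty$. As $u$ is continuous in
$L^1(\Omega)$, we obtain
\[
|u(t)-u(s)|_\mu\le CP\,s^{-1}(t-s)^{1-\theta}.
\]
By \eqref{eq:morrey}, the mean of $|u|_\mu$ over $(t/2,t)$ is at most
$CPt^{-\theta}$. Together with the last inequality, this gives
$|u(t)|_\mu\le CPt^{-\theta}$. Since $\mu$ is arbitrary, (ii) follows.

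\subsection{Regularity in space}

Let $E$ be bounded and set $k:=\|b\|_{L^\infty(Q)}\le C\|E\|_\infty$. We claim that
$v\le k$. We may assume that $\alpha$ takes some value above $k$, so that
\[
c:=\inf\{r:\alpha(r)\cap(k,\infty)\ne\emptyset\}\in[0,\infty).
\]
The function $\varsigma:=\one_{\{v(t)>k\}}$ is a subgradient of $(\cdot-c)_+$ at
$u(t)$, and $\varsigma w(t)\ge0$ by the ordering of $\Sigma$. We test
$D(v-k)+Au+w=\kappa(b-k)$ by $\varsigma$. Lemma~\ref{lem:kato} and
\eqref{eq:chain} give $D\int_\Omega(v-k)_+\de x\le0$, and convolution with $\ell$
proves the claim. In the same way, $v\ge-k$.

Fix $t$. For $0<\eps\le1$, solve the elliptic problem
\[
Au_\eps+w_\eps=\kappa(t)b(t)-D^\eps v(t),\qquad w_\eps\in\beta(u_\eps).
\]
Its right-hand side is bounded by $C(\eps t)^{-\theta}\|E\|_\infty$ and differs
from $Au(t)+w(t)$ by $D_\eps v(t)$. By \eqref{eq:split}, \eqref{eq:key1}, and
\eqref{eq:M},
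\[
N_\varphi(D_\eps v(t))\le C\eps^{1-\theta}t^{-\theta}\int_\Omega E\varphi\de x
\]
for every weight pair. The Brezis--Strauss bound and \eqref{eq:ell} therefore give
\begin{align}
\|Au_\eps\|_\infty+\|w_\eps\|_\infty
&\le C\eps^{-\theta}t^{-\theta}\|E\|_\infty,\label{eq:K1}\\
\|Au(t)-Au_\eps\|_1+\|w(t)-w_\eps\|_1
&\le C\eps^{1-\theta}t^{-\theta}\|E\|_1,\label{eq:K2}\\
|u(t)-u_\eps|&\le C\eps^{1-\theta}t^{-\theta}A^{-1}E.\label{eq:K3}
\end{align}
For $\eps>1$, the same bounds hold with $u_\eps=w_\eps=0$, by (i) and (ii). We may
assume $E\ne0$. With a common constant $C$ in \eqref{eq:K1}--\eqref{eq:K2},
Chebyshev's inequality gives
\[
\big|\big\{|Au(t)|+|w(t)|>2C(\eps t)^{-\theta}\|E\|_\infty\big\}\big|
\le\eps\,\|E\|_1/\|E\|_\infty\qquad\forall\eps>0 .
\]
This is the weak $L^{1/\theta}$ estimate in (iii). If $n=1$, integrating
$\partial_x^2u(t)$ over an interval then gives the estimate in $C^{1,1-\theta}$.

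For $n\ge2$, put $y_0:=u_1$ and $y_i:=u_{4^{-i}}-u_{4^{1-i}}$ for $i\ge1$. By
\eqref{eq:K1} and \eqref{eq:K3}, we have $u(t)=\sum_iy_i$ uniformly, and
\[
\|y_i\|_\infty+4^{-i}\|\Delta y_i\|_\infty
\le C_K\,2^{-is_n}\,t^{-\theta}\|E\|_\infty .
\]
Fix $r\in(\max\{1,s_n\},2)$. We apply the interior $C^{1,r-1}$ estimate for the
Poisson equation on balls of radius comparable to $2^{-i}$. For $x\pm h\in K$, this
gives
\[
|y_i(x+h)-2y_i(x)+y_i(x-h)|
\le C_K\,2^{-is_n}\min\{1,(2^i|h|)^r\}\,t^{-\theta}\|E\|_\infty .
\]
Summing over $i$ proves the estimate in $\cC^{s_n}(K)$. Continuity on
$\overline\Omega\times(0,T]$ now follows from (ii), because $A^{-1}1$ tends to zero
at the boundary of a Lipschitz domain. This proves (iii).

\section{Proof of Theorem \ref{thm:main}: uniqueness and optimality}\label{sec:uni}

\subsection{Identification of weak solutions}

If $\beta$ is single-valued, every strong solution takes values in $\Sigma$. It is
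hence unique by Theorem~\ref{thm:abs} and \eqref{eq:ell}.

Let $(\tilde u,\tilde v,\tilde w)$ be a weak solution, with data as in (iv). Put
$h:=f-\tilde w$ and choose $h_i\in C_c^\infty(Q)$ with $h_i\to h$ in $L^2(Q)$. Let
$(u_i,v_i,0)$ be the strong solution for the graphs $\alpha$ and $0$ and the data
$v_0$ and $h_i$.

We first check that $u_i\in L^2(0,T;V)$. Let $\pi_m$ be the projection onto
$[-m,m]$, and let
\[
\Psi_m(y):=\sup_{|r|\le m}\big(ry-\widehat\alpha(r)\big).
\]
This function is convex, Lipschitz continuous, and nonnegative. Moreover,
$\Psi_m(v_0)\le u_0v_0$ and $\pi_mu_i\in\partial\Psi_m(v_i)$. For $y\in\dom A$, one
has $\pi_my\in V$ and $\|\nabla\pi_my\|_2^2\le\int_\Omega(\pi_my)Ay\de x$, as is
seen by approximating $Ay$ in $L^1(\Omega)$ with bounded functions. Testing by
$\pi_mu_i$ and using \eqref{eq:inv}--\eqref{eq:chain}, we get
\[
\int_0^T\|\nabla\pi_mu_i\|_2^2\de t
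\le\|\kappa\|_{L^1(0,T)}\int_\Omega u_0v_0\de x+\int_Qh_i\,\pi_mu_i\de x\de t .
\]
Poincar\'e's inequality and the limit $m\to\infty$ give the claim.

Next we show that $(u_i,v_i)\to(\tilde u,\tilde v)$ in $L^1(Q)^2$. We have
\[
\rho_i:=v_i-\tilde v=\ell*e_i,\qquad e_i:=h_i-h-A(u_i-\tilde u)\in L^2(0,T;V^*).
\]
In any Hilbert space, \eqref{eq:inv}--\eqref{eq:chain} imply
\begin{equation}\label{eq:coerc}
\int_0^T(e,\ell*e)\de t\ge\frac{\kappa(T)}2\int_0^T\|\ell*e\|^2\de t
\end{equation}
for smooth compactly supported $e$, and then for all $e\in L^2$ by density. We use
this in $V^*$, with the scalar product $\langle\cdot,A^{-1}\cdot\rangle$. Since
$\rho_i(t)\in L^1(\Omega)\cap V^*$ and $\rho_i(u_i-\tilde u)\ge0$ a.e., the pairing
$\langle\rho_i,u_i-\tilde u\rangle$ equals the integral of the product~\cite{BB}
and is nonnegative. Thus \eqref{eq:coerc} gives $\rho_i\to0$ in $L^2(0,T;V^*)$,
and consequently $\ell*(u_i-\tilde u)\to0$ in $L^2(0,T;V)$. On the other hand,
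convolving \eqref{eq:comp} with $\kappa$, for the weight pairs $(1,0)$ and
$(A^{-1}1,1)$, shows that $(u_i,v_i)$ is Cauchy in $L^1(Q)^2$. Its limit must be
$(\tilde u,\tilde v)$.

Finally, let $\varphi:=A^{-1}1$ and $\varsigma_i:=\sign(u+v-u_i-v_i)$. Test the
difference of the equations for $(u,v,w)$ and $(u_i,v_i,0)$ by
$\varsigma_i\varphi$ and integrate in time. Lemma~\ref{lem:kato} and
\eqref{eq:inv}--\eqref{eq:chain} give
\[
\kappa(T)\int_Q|v-v_i|\varphi+\int_Q|u-u_i|
\le\int_Q\varsigma_i(\tilde w-w)\varphi+\int_Q|h-h_i|\varphi .
\]
Along a subsequence, $\varsigma_i\to\sign(u-\tilde u)$ a.e.~on
$\{u\ne\tilde u\}$. On $\{u=\tilde u\}$ we have $w=\tilde w$. The right-hand side
therefore converges to $-\int_Q|w-\tilde w|\varphi$, and (iv) follows.

\subsection{A Hele--Shaw flow with a closing hole}

Let $\Omega=B_1$, $\alpha=\mathcal H$, and $\beta=0$. Let $G(|x|)$ be the Green
function with pole at the origin. For radial $y$, Newton's formula reads
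\begin{equation}\label{eq:newton}
A^{-1}y(x)=\int_\Omega\min\{G(|x|),G(|z|)\}\,y(z)\de z .
\end{equation}
Choose a smooth radial $q\ge0$ supported in $\{1/2<|x|<1\}$ with
$\int_\Omega qG\de x=1$, and set $\eta:=A^{-1}q$. By \eqref{eq:newton}, $\eta=1$
in $B_{1/2}$ and $\eta\ge G/G(1/2)$ outside $B_{1/2}$. Define
\[
m(r):=\int_{B_r}G\de x,\qquad t_*:=m(1/2),\qquad T:=2t_*,\qquad
\varrho(t):=m^{-1}\big((t_*-t)_+\big),
\]
and
\[
v:=\one_{\{|x|>\varrho(t)\}},\qquad v_0:=\one_{\{|x|>1/2\}},\qquad
f:=D(tq)=\frac{t^{1-\theta}q}{\Gamma(2-\theta)} .
\]
Assumption (A2) holds with bounded $E$, and $\|v(t)-v(s)\|_1\le|t-s|/G(1/2)$. By
\eqref{eq:newton} and the substitution $|z|=\varrho(s)$, the function
$U:=A^{-1}(tq-v+v_0)$ equals $\int_0^tp(x,s)\de s$, where
\[
p(x,s):=\eta(x)-\one_{\{s<t_*\}}\min\Big\{1,\frac{G(|x|)}{G(\varrho(s))}\Big\}\ge0 .
\]
Hence $u:=DU=\kappa*p$ is nonnegative and satisfies $D(v-v_0)+Au=f$. If
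$|x|<\varrho(t)$, then $p(x,s)=0$ for all $s\le t$, so that $u(x,t)=0$. Thus
$v\in\mathcal H(u)$, and $(u,v,0)$ is the unique strong solution.

At the origin, $p=\one_{\{s\ge t_*\}}$, which gives the stated formula for
$u(0,t)$. For small $r=|x|$, we keep only the times at which $\varrho(s)<r/2$ and
find, with constants $c,c'>0$,
\[
u(x,t_*)\ge c\,m(r/2)^{1-\theta}\Big(1-\frac{G(r)}{G(r/2)}\Big)\ge c'
\begin{cases}
r^{2-\theta},&n=1,\\
r^{2-2\theta}|\log r|^{-\theta},&n=2,\\
r^{2-2\theta},&n\ge3.
\end{cases}
\]
The second difference of $u(t_*)$ at the origin is $2u(x,t_*)$, so no exponent
above $s_n$ is possible. For $t<t_*$ and $\varrho(t)<|x|<1/2$, we have
\[
\Delta u=D(v-v_0)=\kappa\big(m(|x|)-m(\varrho(t))\big).
\]
This is comparable to $(|x|-\varrho(t))^{-\theta}$, and hence is not in
$L^{1/\theta}$. The proof of Theorem~\ref{thm:main} is complete.\qed

Note that $(p,v)$ solves the classical Hele--Shaw problem
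$\partial_tv-\Delta p=q$, $v\in\mathcal H(p)$, and that $p$ is discontinuous at
$(0,t_*)$. The continuity in Theorem~\ref{thm:main} thus fails for $\theta=1$.

\section{Proof of Theorem \ref{thm:loc}: local solutions}\label{sec:loc}

If $\widehat\alpha$ is not strictly convex, then $\alpha$ equals a constant $y_*$
on an open interval. Any bounded measurable $u=u(t)$ with values in this interval
solves \eqref{eq:dist} with $v=v_0=y_*$ and $f=0$. This proves necessity.

Let now $\widehat\alpha$ be strictly convex, and let $M>0$ bound $u,v,v_0$, and
$f$. With $I_{[-M,M]}$ denoting the indicator function of convex analysis, define
\[
\phi:=(\alpha+\partial I_{[-M,M]})^{-1}\circ\pi_M .
\]
This function is nondecreasing, continuous, and constant on each component of
$\R\setminus[-M,M]$. It satisfies $|\phi|\le M$, $\phi(0)=0$, and $u=\phi(v)$. Let
$\omega$ be its modulus of continuity. Under the last hypothesis of the theorem,
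$\omega$ is bounded by a multiple of a positive power. In this section, constants
may depend on $n,\theta,T,M$, and the sets involved, but not on the approximation.

We discretize in space, so that maximum principles can be used pointwise. We then
estimate the time increments of $\ell*u$, a fractional version of Duvaut's
transform~\cite{Duvaut}, by a penalization argument in the spirit of
Ishii--Lions~\cite{IL}. This controls the time averages of $u$. The passage from
averages to values uses the favorable sign of the memory term, which is also
exploited in~\cite{ACV}.

\subsection{Discretization}

Fix a ball $B\Subset\Omega$. For $t<0$, extend $u$ and $f$ by zero and $v$ by
$v_0$. Convolution with a smooth product mollifier of size $\delta$, supported in
$\{t>0\}$, gives smooth functions satisfying
$D(v^\delta-v_0^\delta)-\Delta u^\delta=f^\delta$ near $\overline B\times(0,T]$.

Let $\Lambda:=B\cap r\mathbb Z^n$, let $\Delta_r$ be the $(2n+1)$-point Laplacian,
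and let $A_r$ be the matrix of $-\Delta_r$ on $\Lambda$ with zero exterior values.
We choose $r=r(\delta)\le\delta$ so small that
$\tilde f:=f^\delta+(\Delta-\Delta_r)u^\delta$ is bounded by $M+1$. Consider
\begin{equation}\label{eq:disc}
D(\tilde v-v_0^\delta)-\Delta_r\tilde u=\tilde f,\qquad\tilde u=\phi(\tilde v)
\quad\text{on }\Lambda\times(0,T],
\end{equation}
with $\tilde u=u^\delta$ at the exterior neighbors of $\Lambda$. The map
$y\mapsto A_r\phi(y)$ is continuous and accretive for the norm $\sum_\Lambda|y|$.
It is $m$-accretive, since a continuous expansive self-map of a finite-dimensional
space is onto. Theorem~\ref{thm:abs} thus gives a solution
$\tilde v\in\cL(\R^\Lambda)$, and $\tilde v(0+)=v_0^\delta$.

Suppose that the maximum of $\tilde v$ over $\Lambda\times[0,T]$ exceeds $M$. At a
maximum point we have $\tilde u=\max\phi$, and hence $\Delta_r\tilde u\le0$. By
\eqref{eq:D}, it follows that $\kappa(T)(\tilde v-M)\le M+1$ there. Minima are
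treated in the same way, so $\tilde v$ is bounded uniformly in $\delta$.

The difference $\rho:=\tilde v-v^\delta$ satisfies
\begin{equation}\label{eq:rho}
\rho=-A_r\,\ell*(\tilde u-u^\delta).
\end{equation}
Inequality \eqref{eq:coerc}, for the scalar product defined by $A_r$, gives
$\int_0^T\sum_\Lambda\rho\,(\tilde u-u^\delta)\de t\le0$. Hence
\[
\int_0^Tr^n\sum_\Lambda(\tilde v-v^\delta)\big(\phi(\tilde v)-\phi(v^\delta)\big)\de t
\le C\int_0^Tr^n\sum_\Lambda|u^\delta-\phi(v^\delta)|\de t .
\]
Both $u^\delta$ and $\phi(v^\delta)$ tend to $u$ in $L^1(B\times(0,T))$. If
$r(\delta)$ is small enough, so do their piecewise constant interpolants, and the
right-hand side tends to zero. As $\phi$ is monotone and uniformly continuous, the
piecewise constant interpolants of $\tilde u$ converge to $u$ in measure.

It is therefore enough to estimate the solutions of \eqref{eq:disc} uniformly in
$\delta$. We drop the tildes and enlarge $M$ so that it bounds $u,v$, and $f$.
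For $t\le0$, we extend $u$ and $f$ by zero and $v$ by $v_0^\delta$. From now on,
$D$ denotes the integral \eqref{eq:D} applied to the extended functions. Put
$U:=\ell*u$, which belongs to $\cL(\R^\Lambda)$ by \eqref{eq:rho}. On
$\Lambda\times(0,T]$ we have
\begin{equation}\label{eq:sys}
Dv-\Delta_ru=f,\qquad DU=u=\phi(v),\qquad v=v_0^\delta+\Delta_rU+\ell*f .
\end{equation}

\subsection{Time increments}

The time increments of step $h$ of $U$ and $\ell*f$ are bounded by $C_0h^\theta$,
where $C_0:=2M/\Gamma(1+\theta)$. For a compact set $K\subset B\times(0,T)$, let
\[
S(h,K):=\sup h^{-\theta}|U(x,t)-U(x,t-h)|\le C_0,
\]
where the supremum is over all $\delta$ and all $(x,t)\in K$ with $x\in\Lambda$.

\begin{lemma}[Improvement of increments]\label{lem:inc}
We have $S(h,K)\to0$ as $h\to0$. If $\phi$ is H\"older continuous, then
$S(h,K)=O(h^a)$ for some $a\in(0,1-\theta)$.
\end{lemma}

\begin{proof}
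Let $0<h\le d\le1$, and suppose that the closed $3d$-neighborhood $K_d$ of $K$
lies in $B\times(0,T)$. We claim that
\begin{equation}\label{eq:rec}
S(h,K)\le2^{\theta-1}S(2h,K_d)+C\omega(Ch^\theta d^{-2})+Ch^\theta d^{-2}.
\end{equation}
Fix $(x_0,t_0)\in K$ with $x_0\in\Lambda$, fix a sign, and set
\begin{align*}
z(x,t)&:=\pm h^{-\theta}\big(U(x,t)-U(x,t-h)\big),\\
\psi(x,t)&:=3C_0\Big(\frac{|x-x_0|^2}{d^2}+\min\Big\{1,\frac{t_0-t}d\Big\}\Big).
\end{align*}
We maximize $z-\psi$ over $t\le t_0$ and over the points of $\Lambda$ and their
neighbors. Since $|z|\le C_0$, the maximum is attained at a point
$(\bar x,\bar t)$ with $|\bar x-x_0|<d$ and $t_0-\bar t<d$. Moreover,
$z(\bar x,\bar t)\ge z(x_0,t_0)$. We omit $\bar x$ from the notation.

At the maximum, $\Delta_rz\le Cd^{-2}$. By \eqref{eq:sys}, this gives
$\pm(v(\bar t)-v(\bar t-h))\le Ch^\theta d^{-2}$. As $\phi$ is nondecreasing,
\begin{equation}\label{eq:up}
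h^\theta Dz(\bar t)=\pm\big(u(\bar t)-u(\bar t-h)\big)\le\omega(Ch^\theta d^{-2}).
\end{equation}
Maximality in time gives $z(\bar t)-z(\bar t-\sigma)\ge-3C_0\min\{1,\sigma/d\}$ for
all $\sigma>0$. The kernel $\nu-\nu(2h)\one_{(0,2h)}$ lies between $0$ and $\nu$,
so
\[
Dz(\bar t)\ge\nu(2h)\int_0^{2h}\big(z(\bar t)-z(\bar t-\sigma)\big)\de\sigma
-Cd^{-\theta}.
\]
Two consecutive increments of step $h$ add up to one of step $2h$. Hence
\[
z(\bar t-\sigma)+z(\bar t-\sigma-h)\le2^\theta S(2h,K_d)\qquad\text{for }0<\sigma<h .
\]
With $c=2\nu(2)$, it follows that
\[
h^\theta Dz(\bar t)\ge c\,\big(z(x_0,t_0)-2^{\theta-1}S(2h,K_d)\big)
-Ch^\theta d^{-\theta}.
\]
Together with \eqref{eq:up}, this proves \eqref{eq:rec}.

Take $d=h^{\theta/4}$ and iterate \eqref{eq:rec} until the step reaches a small
fixed $h_0$. The set $K$ is enlarged by at most $Ch_0^{\theta/4}$ in total, so it
stays in $B\times(0,T)$. If $2^mh\le h_0<2^{m+1}h$, we obtain
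\[
S(h,K)\le2^{-(1-\theta)m}C_0+C\sum_{i=0}^{m-1}2^{-(1-\theta)i}
\Big(\omega\big(C(2^ih)^{\theta/2}\big)+(2^ih)^{\theta/2}\Big).
\]
Both assertions follow.
\end{proof}

\subsection{Time averages}

Let $K'\subset B\times(0,T)$ be a compact neighborhood of $K$. Given
$(x_0,t_0)\in K$ with $x_0\in\Lambda$, we use the variables $(y,s)$ defined by
\[
x=x_0+h^{\theta/2}y,\qquad t=t_0+hs,
\]
and keep the names $u$ and $v$. We replace $U$ by $h^{-\theta}U$, $f$ by
$h^\theta f$, and the mesh $r$ by $rh^{-\theta/2}$. The first two equations in
\eqref{eq:sys} are then unchanged. We only consider $\delta$ so small that the new
mesh is at most $1$. All limits as $h\to0$ below are uniform in such $\delta$ and
in $(x_0,t_0)$.

Fix $0\le\zeta\in C_c^\infty(0,1)$ with integral $1$. Set
$\zeta_L:=L^{-1}\zeta(\cdot/L)$ and $\bar u:=\zeta*u$, where convolutions are now
taken on the whole time axis. We claim that, for every $R\ge1$,
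\begin{equation}\label{eq:avg}
\osc_{B_{2R}\times[-3R,3R]}\bar u\to0\qquad\text{as }h\to0 .
\end{equation}
Let $L^{\theta/2}\ge4R$ and $q(y):=(\zeta_L*u)(y,0)$. For $|s|\le3R$, the test
function $\chi:=\zeta(\cdot+s)-\zeta_L$ has integral zero. Thus
$D\chi=(\kappa*\chi)'$ vanishes on $(-\infty,-3R)$, has integral zero, and is
$O(\sigma^{-2-\theta})$ as $\sigma\to\infty$. Since $\chi*u=(D\chi)*U$, for
$y\in B_{2R}$ and small $h$ we get
\begin{align}
|\bar u(y,s)-q(y)|
&=\Big|\int D\chi(\sigma)\,\big(U(y,-\sigma)-U(y,0)\big)\de\sigma\Big|\nonumber\\
&\le C_{L,R}\int_{\R}\frac{S(h|\sigma|,K')}{(1+|\sigma|)^2}\de\sigma .\label{eq:chi}
\end{align}
This tends to zero by Lemma~\ref{lem:inc} and dominated convergence.

For small $h$, the equation also gives, on $B_{4L^{\theta/2}}$,
\[
|\Delta_rq|\le M\|D\zeta_L\|_{L^1(\R)}+Mh^\theta\le CL^{-\theta}.
\]
Recall the interior gradient estimate for the discrete Poisson
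equation~\cite{Brandt}: at the center of a ball whose radius $\varrho$ is at least
four times the mesh, the difference quotients of $q$ are bounded by
$C(\varrho^{-1}\sup|q|+\varrho\sup|\Delta_rq|)$. With $\varrho=L^{\theta/2}$, it
yields $\osc_{B_{2R}}q\le CRL^{-\theta/2}$. Letting $h\to0$ and then $L\to\infty$
proves \eqref{eq:avg}.

\subsection{From averages to values}

Fix $\eps>0$. Choose $C_\eps,c_0>0$ such that
$\omega(\sigma)\le\eps+C_\eps\sigma$ and $\nu\ge c_0\zeta$, and put
$\gamma:=c_0\eps/C_\eps$. A large number $R=R(\eps)$ will be chosen below. By
\eqref{eq:avg}, for small $h$ there is a constant $c$ such that
\[
|\bar u-c|\le\eps,\qquad|f|\le\gamma/2\qquad\text{on }B_{2R}\times[-3R,3R].
\]
We show that $u\le c+4\eps$ on $B_1\times[-1,1]$. Since $\min\phi\le c+\eps$, this
is clear unless $\phi(k)=c+3\eps$ for some $k\in[-M,M]$. In that case, averaging
the inequality $\phi(k)-u\le\eps+C_\eps(k-v)_+$ against $\zeta$ gives
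\begin{equation}\label{eq:sink}
\int_0^\infty\big(k-v(y,s-\sigma)\big)_+\,\nu(\sigma)\de\sigma\ge\gamma
\qquad\text{on }B_{2R}\times[-3R,3R].
\end{equation}
For $s\le R$ define
\[
v^*(y,s):=\max\Big\{k,\ \max_{|\tau|\le2R}v(y,s+\tau)\Big\},\qquad u^*:=\phi(v^*).
\]
The function $v^*$ is bounded by $M$ and is Lipschitz continuous for
$s\in[-1,R]$.

Let $(y,s)\in B_R\times[0,R]$. If $v^*(y,s)=k$, then $Dv^*\le0\le\Delta_ru^*$ at
this point. Otherwise, $v^*(y,s)=v(y,s+\tau)$ for some $|\tau|\le2R$. As
$v^*\ge\max\{k,v(\cdot,\cdot+\tau)\}$ everywhere, \eqref{eq:sink} gives
\[
Dv^*(y,s)\le Dv(y,s+\tau)-\gamma,\qquad\Delta_ru^*(y,s)\ge\Delta_ru(y,s+\tau),
\]
and hence $Dv^*-\Delta_ru^*\le-\gamma/2$. In both cases,
\[
Dv^*-\Delta_ru^*+\frac\gamma{4M}\big(u^*-\phi(k)\big)\le0 .
\]
We multiply by $\zeta_R(s)$, integrate, and move $D$ onto $\zeta_R$. The function
\[
Y(y):=\int\zeta_R(s)\big(u^*(y,s)-\phi(k)\big)\de s
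\]
takes values in $[0,2M]$ and satisfies
\[
-\Delta_rY+\frac\gamma{4M}Y\le CR^{-\theta}\qquad\text{in }B_R .
\]
The discrete maximum principle gives
$Y(y)\le2M|y|^2R^{-2}+C\gamma^{-1}R^{-\theta}$. We choose $R$ so that this is at
most $\eps$ on $B_1$. For $|s'|\le1$, we have $u(y,s')\le u^*(y,s)$ for all
$s\in[0,R]$. Hence
\[
u(y,s')\le\phi(k)+Y(y)\le c+4\eps\qquad\text{on }B_1\times[-1,1].
\]

The bound $u\ge c-4\eps$ follows by symmetry. In the original variables, the
approximate solutions thus oscillate by at most $8\eps$ on
$B_{h^{\theta/2}}(x_0)\times(t_0-h,t_0+h)$. Here $h$ does not depend on
$(x_0,t_0)\in K$ or on the small parameter $\delta$. Letting $\delta\to0$, we
conclude that the given solution $u$ has a continuous representative.

\subsection{H\"older continuity}

Let $\phi$ be H\"older continuous. We use \eqref{eq:chi} with $R=1$ and $L=2$; its
derivation did not need $L$ to be large. We insert the bound $S(h,K')=O(h^a)$,
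return to the original variables, and let $\delta\to0$. Locally in $Q$, and with
constants now also depending on $\phi$, this gives
\[
|(\zeta_h*u)(x,t+s)-(\zeta_{2h}*u)(x,t)|\le Ch^a\qquad\text{for }|s|\le h .
\]
Summing over dyadic scales, we get $|u(x,t+s)-(\zeta_h*u)(x,t)|\le Ch^a$ for
$|s|\le h$. By \eqref{eq:dist}, we have $|\Delta(\zeta_h*u)|\le Ch^{-\theta}$, and
hence $|\nabla(\zeta_h*u)|\le Ch^{-\theta/2}$ locally. It follows that
\[
|u(x,t+s)-u(x',t)|\le Ch^a\qquad\text{whenever }|s|\le h\text{ and }
|x-x'|\le h^{a+\theta/2}.
\]
This completes the proof of Theorem~\ref{thm:loc}.\qed

\end{document}
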